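\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A SHORT PROOF OF THE LIFTING CLASS THEOREM FOR $n$-VALUED MAPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brown, Deconinck, Dekimpe and Staecker showed that the fixed point classes of an $n$-valued map of a finite polyhedron are indexed by the conjugacy classes of its lift-factors, and that the number of these classes is a homotopy invariant which can be computed in the fundamental group. We deduce their theorem from the triviality of coverings of a simply connected space. The graphs of the lift-factors are the sheets of such a covering, so the covering theory of the orbit configuration space is not needed, and the interval and the circle are not exceptional. We also give short proofs of their results on split maps, on the circle and the torus, on manifolds of dimension at least three and on the Jiang subgroup.
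\end{abstract}

\noindent{\bf Keywords and Phrases:} $n$-valued map, lift-factor, fixed point class, Reidemeister number, covering space, Jiang subgroup

\medskip

\noindent{\bf Subject Classification:} 55M20, 54C60, 57M10, 55R80

\section{Introduction}

We fix a connected finite polyhedron $X$, its universal covering $p\colon\tilde X\to X$ and the group $\pi\cong\pi_1(X)$ of covering transformations. Let $F_n(X)\subseteq X^n$ consist of the $n$-tuples of distinct points, and give the set $D_n(X)=F_n(X)/\Sigma_n$ of $n$-point subsets of $X$ the quotient topology. An \emph{$n$-valued map} is a continuous function $f\colon X\to D_n(X)$. By \cite{bg}, this is the same as an upper and lower semi-continuous multifunction with exactly $n$ values at each point. We write $\Fix(f)=\{x\mid x\in f(x)\}$.

When $n=1$, the fixed point classes of $f$ can be defined either by paths in $X$ or by conjugacy classes of liftings to $\tilde X$ \cite{j}. Schirmer \cite{s} carried the first definition over to all $n$. Brown, Deconinck, Dekimpe and Staecker \cite{bdds} carried over the second, using the \emph{orbit configuration space}
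\[
F_n(\tilde X,\pi)=\{(v_1,\dots,v_n)\in\tilde X^n\mid pv_i\ne pv_j\text{ for }i\ne j\}
\]
and its projection $p^n(v_1,\dots,v_n)=\{pv_1,\dots,pv_n\}$ to $D_n(X)$. A \emph{lifting} of $f$ is a map $\bar f\colon\tilde X\to F_n(\tilde X,\pi)$ with $p^n\bar f=fp$, and a \emph{lift-factor} is a coordinate of a lifting. Lift-factors $g,g'$ are \emph{equivalent} if $g'=\gamma g\gamma^{-1}$ for some $\gamma\in\pi$. The \emph{Reidemeister number} $R(f)$ counts the equivalence classes. The central result of \cite{bdds}, which occupies its Sections 2--4, is that these classes index the fixed point classes, that the nonempty fixed point classes are Schirmer's, and that $R(f)$ is a homotopy invariant which can be computed in $\pi$. We state it in full as Theorem \ref{main}.

Our aim is a short proof of this theorem. The proof in \cite{bdds} starts from a covering of the codomain $D_n(X)$. It invokes Xicot\'encatl's description \cite{x} of the covering $p^n$ and its group, establishes that $F_n(\tilde X,\pi)$ is connected by a motion planning argument, and makes separate provision for the interval and the circle, where connectedness fails. The properties of a single lift-factor are then extracted from those of an $n$-tuple. The later accounts in \cite{dd,st} take the same starting point. In Section \ref{coversection} we use a covering of the domain instead, namely
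\[
\{(u,v)\in\tilde X\times\tilde X\mid pv\in f(pu)\}\longrightarrow\tilde X,\qquad (u,v)\mapsto u.
\]
It is trivial because $\tilde X$ is simply connected, and its sheets are the graphs of the lift-factors. Thus a point of $\tilde X$ above a fixed point of $f$ is fixed by exactly one lift-factor. Section \ref{mainsection} obtains the theorem from this observation and from the same construction over a path and over a homotopy.

The closest earlier idea is to represent an $n$-valued map by single-valued maps on a finite covering of $X$. Crabb \cite{c1,c2} bases his theory on such a representation, and the covering can be taken to be the graph of $f$; see \cite[Section 7]{st}. Gon\c{c}alves and Guaschi \cite{gg} and Gon\c{c}alves, Mau\'es and Vendr\'uscolo \cite{gmv} use finite coverings to express the Nielsen number through coincidence theory. Our covering is the preimage of the graph in $\tilde X\times\tilde X$. Working there, we need neither to decompose the graph into components nor to translate coincidence classes back into lift-factor classes. The algebra is also known from another subject. In the language of Nekrashevych \cite{n}, the lift-factors form a covering biset, and the homomorphism $\psi_f$ below is its wreath recursion. The comparison with Schirmer's classes is due to Dugardein \cite[Theorem 3.1]{bdds}, and our argument for it, like his, adapts the path lifting argument of the single-valued theory \cite{j}.

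The remaining sections treat the further results of \cite{bdds} and play no part in the proof of Theorem \ref{main}. In Section \ref{compsection} we compute $R(f)$ for split maps, linear maps of tori and maps of the circle by listing the lift-factors. In Section \ref{universalsection} we prove that $F_n(\tilde X,\pi)$ is the universal covering space of $D_n(X)$ if $X$ is a manifold of dimension at least three. In \cite{bdds} the corresponding isomorphism of groups is derived, for smooth manifolds, from Birman's computation of the pure braid group and the splitting of an exact sequence. It is also a standard consequence of a codimension argument; see \cite{ks}. We give a form of that argument which uses only coverings and requires no smooth structure. Section \ref{jiangsection} concerns the Jiang subgroup. The connectedness of $F_n(\tilde X,\pi)$ for general polyhedra is neither used nor reproved.

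\section{A Covering of the Domain}\label{coversection}

Maps are continuous, simply connected spaces are nonempty and path connected, and covering spaces need not be connected. We use two standard facts \cite[Section 1.3]{h}. First, a covering of a simply connected, locally path connected space is trivial: its components are open and each projects homeomorphically onto the base. Second, two paths in $X$ starting at $pu$ are homotopic relative to the endpoints if and only if their liftings starting at $u\in\tilde X$ end at the same point.

A \emph{branch} of a map $h\colon Z\to D_n(X)$ is a map $g\colon Z\to\tilde X$ such that $pg(z)\in h(z)$ for all $z$. Let $L(h)$ be the set of branches. Their graphs are the sections of the projection to $Z$ of
\[
E(h)=\{(z,v)\in Z\times\tilde X\mid pv\in h(z)\}.
\]

\begin{lemma}\label{branch}
Let $Z$ be simply connected and locally path connected. For each $(z,v)\in E(h)$ there is exactly one branch $g$ of $h$ with $g(z)=v$. Its graph is open in $E(h)$.
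\end{lemma}

\begin{proof}
Given $z\in Z$, choose disjoint, evenly covered open neighborhoods $U_1,\dots,U_n$ of the points of $h(z)$. The quotient map $F_n(X)\to D_n(X)$ is open, and it is injective on $U_1\times\dots\times U_n$. Hence on an open neighborhood $V$ of $z$ we have $h=\{h_1,\dots,h_n\}$ for maps $h_i\colon V\to U_i$. If $\tilde U$ is a sheet of $p$ above $U_i$, then the open subset $E(h)\cap(V\times\tilde U)$ of $E(h)$ is the graph of $(p|_{\tilde U})^{-1}h_i$. These graphs partition the part of $E(h)$ above $V$. So $E(h)\to Z$ is a covering, and it is therefore trivial. Since $Z$ is connected, its sections are its components.
\end{proof}

Now let $f\colon X\to D_n(X)$ be an $n$-valued map and put $L=L(fp)$. If $g\in L$ and $\alpha,\gamma\in\pi$, then $\alpha g\gamma\in L$, so $\pi$ acts on $L$ from both sides. A \emph{basis} of $L$ is an ordered list containing exactly one element of each orbit of the left action.

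\begin{lemma}\label{basis}
The left action on $L$ is free and has $n$ orbits. The liftings of $f$ are the bases of $L$, and $L$ is the set of lift-factors.
\end{lemma}

\begin{proof}
By Lemma \ref{branch}, evaluation at any $u\in\tilde X$ is a bijection $L\to p^{-1}(f(pu))$. It respects the left action, and its target consists of $n$ free orbits, one above each point of $f(pu)$. Thus $(g_1,\dots,g_n)\in L^n$ is a basis if and only if $\{pg_1(u),\dots,pg_n(u)\}=f(pu)$ for one, and equivalently for every, $u$. This is the condition for a lifting. Finally, the coordinates of any lifting lie in $L$, and any element of $L$ belongs to a basis.
\end{proof}

Choose a basis $\bar f^*=(\bar f^*_1,\dots,\bar f^*_n)$, the \emph{basic lifting}. By Lemma \ref{branch}, this amounts to choosing its value at a base point. Each lift-factor is $\alpha\bar f^*_i$ for exactly one pair $(\alpha,i)$. The group $W=\pi^n\rtimes\Sigma_n$ acts on $n$-tuples from any left $\pi$-set by
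\[
(\alpha_1,\dots,\alpha_n;\sigma)(g_1,\dots,g_n)=(\alpha_1g_{\sigma^{-1}(1)},\dots,\alpha_ng_{\sigma^{-1}(n)}),
\]
and so each lifting is $w\bar f^*$ for exactly one $w\in W$. As $\bar f^*\gamma$ is a lifting for $\gamma\in\pi$, we may define $\psi_f\colon\pi\to W$ by
\begin{equation}\label{psi}
\bar f^*\gamma=\psi_f(\gamma)\bar f^*,\qquad
\psi_f(\gamma)=(\phi_1(\gamma),\dots,\phi_n(\gamma);\sigma_\gamma).
\end{equation}
Since $\bar f^*\gamma\delta=\psi_f(\gamma)\bar f^*\delta=\psi_f(\gamma)\psi_f(\delta)\bar f^*$, both $\psi_f$ and $\gamma\mapsto\sigma_\gamma$ are homomorphisms.

\section{Lifting Classes and Fixed Point Classes}\label{mainsection}

Following Schirmer, call $x,y\in\Fix(f)$ \emph{S-equivalent} if there is a path $c\colon I\to X$ from $x$ to $y$ such that, when $fc$ is split into paths $\{c_1,\dots,c_n\}$, some $c_k$ runs from $x$ to $y$ and is homotopic to $c$ relative to the endpoints. The \emph{Nielsen number} $N(f)$ counts the S-equivalence classes of nonzero index.

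The orbits of the action $\sigma$ of $\pi$ on $\{1,\dots,n\}$ are the \emph{$\sigma$-classes}. Let $S_i$ be the stabilizer of $i$. For $\gamma\in S_i$ we have $\bar f^*_i\gamma=\phi_i(\gamma)\bar f^*_i$, so $\phi_i$ is a homomorphism on $S_i$. Let $R(\phi_i)$ be the number of orbits of the action $\beta\mapsto\gamma\beta\phi_i(\gamma^{-1})$ of $S_i$ on $\pi$. All these counts may be infinite.

The following statement comprises Theorems 2.6--2.9 and 3.1, Proposition 3.2 and the formula of Section 4 of \cite{bdds}.

\begin{theorem}[Brown, Deconinck, Dekimpe, Staecker; Dugardein]\label{main}
Let $f\colon X\to D_n(X)$ be an $n$-valued map.
\begin{enumerate}[label=(\alph*)]
\item The sets $p\Fix(g)$, where $g$ is a lift-factor, have union $\Fix(f)$. Equivalent lift-factors give the same set and inequivalent ones give disjoint sets.
\item Two fixed points are S-equivalent if and only if they lie in the same set $p\Fix(g)$. In particular, $N(f)\le R(f)$.
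\item The lift-factors $\alpha\bar f^*_i$ and $\beta\bar f^*_j$ are equivalent if and only if
\[
\sigma_\gamma(j)=i\quad\text{and}\quad\alpha=\gamma\beta\phi_j(\gamma^{-1})
\]
for some $\gamma\in\pi$. If $i_1,\dots,i_r$ represent the $\sigma$-classes, then
\[
R(f)=R(\phi_{i_1})+\dots+R(\phi_{i_r}).
\]
\item If $f'$ is homotopic to $f$, then $R(f')=R(f)$, and $\psi_{f'}=\psi_f$ for a suitable basic lifting of $f'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $g\in L$ fixes $u$, then $pu=pg(u)\in f(pu)$. Conversely, let $x\in\Fix(f)$. By Lemma \ref{branch}, each $u\in p^{-1}(x)$ is fixed by exactly one $g_u\in L$, and uniqueness gives $g_{\gamma u}=\gamma g_u\gamma^{-1}$. Therefore
\[
\{g\in L\mid x\in p\Fix(g)\}=\{g_u\mid u\in p^{-1}(x)\}
\]
is exactly one equivalence class. This proves all the assertions of (a).

(b) Let $x,y\in\Fix(f)$ and choose $u\in p^{-1}(x)$. Let $c$ be a path from $x$ to $y$ and $\tilde c$ its lifting starting at $u$. The paths $p\bar f^*_i\tilde c$ split $fc$, and in any splitting exactly one path $c_k$ starts at $x$. The lifting of $c_k$ starting at $u$ is $g_u\tilde c$, by Lemma \ref{branch} with $Z=I$, since both are branches of $fc$ with initial value $u$. Hence $c_k$ is homotopic to $c$ relative to the endpoints if and only if
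\[
g_u(\tilde c(1))=\tilde c(1).
\]
As $c$ varies, $\tilde c(1)$ takes every value in $p^{-1}(y)$. So $y$ is S-equivalent to $x$ if and only if it lies in $p\Fix(g_u)$, the set in (a) that contains $x$.

(c) The $j$-th coordinate of \eqref{psi}, applied to $\gamma^{-1}$, gives
\[
\gamma(\beta\bar f^*_j)\gamma^{-1}=\gamma\beta\phi_j(\gamma^{-1})\,\bar f^*_{\sigma_\gamma(j)}.
\]
This is the stated criterion, because $\bar f^*$ is a basis. It also shows that the subscripts occurring in an equivalence class form one $\sigma$-class. Thus each equivalence class meets exactly one of the sets $\pi\bar f^*_{i_k}$. By the criterion with $i=j=i_k$, the number that meet $\pi\bar f^*_{i_k}$ is $R(\phi_{i_k})$.

(d) Let $H\colon X\times I\to D_n(X)$ be a homotopy from $f$ to $f'$, and put $h=H(p\times1)\colon\tilde X\times I\to D_n(X)$. For each $t$, the restriction map
\begin{equation}\label{restrict}
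L(h)\to L(H_tp),\qquad G\mapsto G_t=G(\cdot,t),
\end{equation}
is bijective, since Lemma \ref{branch} identifies both sets with $p^{-1}(h(u,t))$ by evaluation, for any $u\in\tilde X$. It takes $\alpha G(\gamma\times1)$ to $\alpha G_t\gamma$. Hence $G_0\mapsto G_1$ is a bijection
\[
H_*\colon L(fp)\to L(f'p)\quad\text{with}\quad H_*(\alpha g\gamma)=\alpha H_*(g)\gamma.
\]
Such a bijection preserves equivalence classes, bases and equation \eqref{psi}. So $R(f')=R(f)$, and $\psi_{f'}=\psi_f$ for the basic lifting $H_*\bar f^*$.
\end{proof}

We may now call $p\Fix(g)$, labeled by the equivalence class of $g$, a \emph{fixed point class}. There are $R(f)$ of them, counting the empty ones.

\begin{remark}
Apart from the reference to $N(f)$, the proof applies to any Hausdorff space that is connected, locally path connected and semilocally simply connected.
\end{remark}

\section{Computation of the Reidemeister Number}\label{compsection}

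By Lemma \ref{branch}, a list of lift-factors is complete as soon as their values at one point $u$ exhaust $p^{-1}(f(pu))$. One can then count conjugacy classes without computing $\psi_f$.

\begin{proposition}
If $f=\{f_1,\dots,f_n\}$ for maps $f_i\colon X\to X$, then $R(f)=R(f_1)+\dots+R(f_n)$.
\end{proposition}

\begin{proof}
Liftings $\tilde f_i\colon\tilde X\to\tilde X$ of the $f_i$ form a lifting of $f$. Thus $L$ is the disjoint union of the sets $\pi\tilde f_i$. The $i$-th set consists of all liftings of $f_i$, so it is invariant under conjugation and contains $R(f_i)$ classes.
\end{proof}

Now let $X=T^q=\R^q/\Z^q$ and let $A$ be a $q\times q$ integer matrix whose rows are congruent to one another mod $n$. The lattice $\Lambda=\Z^q+\Z\cdot\frac1n(1,\dots,1)$ contains $\Z^q$ with index $n$, and it contains $\frac1nA\Z^q$. The \emph{linear} $n$-valued map of Brown and Lin \cite{bl} is given by
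\[
f_{n,A}(pu)=p(\tfrac1nAu+\Lambda).
\]

\begin{proposition}\label{linear}
Let $B=\mathrm{Id}-\frac1nA$. Then $R(f_{n,A})=n|\det B|$ if $\det B\ne0$, and $R(f_{n,A})=\infty$ otherwise.
\end{proposition}

\begin{proof}
The lift-factors are the maps $\ell_b(u)=\frac1nAu+b$ with $b\in\Lambda$. Conjugation by $z\in\Z^q$ takes $\ell_b$ to $\ell_{b+Bz}$. So $R(f_{n,A})=[\Lambda:B\Z^q]$, and $\Lambda$ has covolume $1/n$.
\end{proof}

Brown proved that an $n$-valued map of the circle of degree $d$ is homotopic to $f_{n,d}$ \cite[Theorem 3.1]{b}. By Theorem \ref{main}(d), its Reidemeister number is therefore $|n-d|$ if $d\ne n$ and is infinite if $d=n$.

\begin{example}
The $3$-valued map of $T^2$ in \cite[Section 4]{bdds} has the lift-factors
\begin{align*}
(t,s)&\mapsto(t/2,-s)+b, & b&\in\tfrac12\Z\times\Z,\\
(t,s)&\mapsto(-t,-s)+b, & b&\in(0,\tfrac12)+\Z^2.
\end{align*}
Conjugation by $(z_1,z_2)$ adds $(z_1/2,2z_2)$ to $b$ in the first family and $(2z_1,2z_2)$ in the second. Hence $R(f)=2+4=6$.
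\end{example}

\section{The Universal Cover of $D_n(X)$}\label{universalsection}

The next lemma extends a covering across a closed set. This is a classical device; compare Fox \cite{f}.

\begin{lemma}\label{remove}
Let $U$ be an open subset of a simply connected manifold $M$. Suppose the topology of $M$ has a base $\mathcal B$ such that $V\cap U$ is simply connected for every $V\in\mathcal B$. Then $U$ is simply connected.
\end{lemma}

\begin{proof}
Let $C\to U$ be any covering. For $V\in\mathcal B$, let $\Gamma(V)$ be its set of sections over $V\cap U$, where it is trivial. Restriction $\Gamma(V)\to\Gamma(V')$ is bijective whenever $V'\subseteq V$ belong to $\mathcal B$.

Let $\hat C$ be the set of germs $[s]_x$, for $x\in V\in\mathcal B$ and $s\in\Gamma(V)$, where $[s]_x=[s']_x$ means that $s$ and $s'$ agree at all points of $U$ near $x$. The sets $\{[s]_x\mid x\in V\}$ form a base of a topology on $\hat C$, and each projects homeomorphically onto its $V$. For fixed $V$ they partition the germs at points of $V$, because the restrictions are bijective. So $\hat C\to M$ is a covering, and it is trivial. Over $U$ it is identified with $C$ by $[s]_x\mapsto s(x)$.

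Thus every covering of $U$ is the product of $U$ with a discrete set. It follows that $U$ is connected, since otherwise it would have a covering with one sheet over one component and two over the others. The universal covering of $U$ is then a connected product, so it has one sheet.
\end{proof}

\begin{theorem}
Let $X$ be a topological manifold of dimension $m\ge3$, with or without boundary. Then $p^n\colon F_n(\tilde X,\pi)\to D_n(X)$ is the universal covering, and
\[
\pi_1(D_n(X))\cong\pi^n\rtimes\Sigma_n.
\]
For an $n$-valued map $f$, with base points chosen so that $\bar f^*$ preserves them, this isomorphism identifies the induced homomorphism $f_\#$ with $\psi_f$.
\end{theorem}

\begin{proof}
We obtain $F_n(\tilde X,\pi)$ from the simply connected manifold $\tilde X^n$ by removing the closed sets $\Delta_{ij}=\{v\mid pv_i=pv_j\}$, $i<j$, one at a time. We claim that if $M\subseteq\tilde X^n$ is open and simply connected, then so is $M\setminus\Delta_{ij}$.

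Near a point of $M\cap\Delta_{ij}$, use the same chart of $X$ for $pv_i$ and $pv_j$, with image $Q=\R^m$ or $Q=\R^{m-1}\times[0,\infty)$. The map
\[
Q\times Q\to\R^m\times Q,\qquad(a,b)\mapsto(a-b,\min(a,b)),
\]
with the minimum taken in each coordinate, is a homeomorphism carrying the diagonal onto $\{0\}\times Q$. So the point has arbitrarily small open neighborhoods $V\cong O\times P$, where $O$ is a ball about $0\in\R^m$ and $P$ is contractible, such that
\[
V\setminus\Delta_{ij}\cong(O\setminus\{0\})\times P\simeq S^{m-1}.
\]
This is simply connected since $m\ge3$. Every other point of $M$ has arbitrarily small contractible open neighborhoods missing $\Delta_{ij}$. Lemma \ref{remove} proves the claim, and hence $F_n(\tilde X,\pi)$ is simply connected.

Let $U_1,\dots,U_n$ be disjoint, connected, evenly covered open sets in $X$, and choose a sheet $\tilde U_i$ above each. The image of $\prod U_i$ in $D_n(X)$ is evenly covered by the disjoint sets $w(\prod\tilde U_i)$, $w\in W$. So $p^n$ is the universal covering and its group is $W$. Finally, a base point preserving lifting to universal covering spaces satisfies $\bar f^*\gamma=f_\#(\gamma)\bar f^*$, which is equation \eqref{psi}.
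\end{proof}

\section{The Jiang Subgroup}\label{jiangsection}

Here we need Schirmer's fixed point index \cite{s}; see also \cite{st2}. It assigns an integer $\ind(f,K)$ to each open and closed subset $K$ of $\Fix(f)$, and zero to the empty set. It is homotopy invariant in the following sense. If $H$ is an $n$-valued homotopy and $K$ is open and closed in $\Fix(H)=\{(x,t)\mid x\in H(x,t)\}$, then the index of $H_t$ on the slice $K_t$ is independent of $t$. For a lift-factor $g$ of $f$, we abbreviate $\ind(f,p\Fix(g))$ to $\ind(g)$.

\begin{lemma}\label{index}
If $H$ is a homotopy starting at $f$, then $\ind(H_*g)=\ind(g)$ for every lift-factor $g$ of $f$.
\end{lemma}

\begin{proof}
For a branch $G$ of $h=H(p\times1)$, put $K(G)=\{(pu,t)\mid G(u,t)=u\}$. Its slices are the sets $p\Fix(G_t)$. The graph of $G$ is open in $E(h)$, so the condition $G(u,t)=u$ defines an open subset of $(p\times1)^{-1}\Fix(H)$. Thus $K(G)$ is open in $\Fix(H)$. By Theorem \ref{main}(a) and the equivariant bijections \eqref{restrict}, the sets $K(G)$ cover $\Fix(H)$, and any two are equal or disjoint. They are therefore closed as well, and homotopy invariance applies.
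\end{proof}

A homotopy $H$ from $f$ to itself is called \emph{cyclic}. It determines $w_H\in W$ by $H_*\bar f^*=w_H\bar f^*$, which is the end of the lifting of $H$ that starts at $\bar f^*$. Concatenating homotopies multiplies these elements and reversing a homotopy inverts them. So they form a subgroup of $W$, the \emph{Jiang subgroup} $J_n(\bar f^*)$ of \cite{bdds}. As in that paper, Jiang's argument \cite{j} now applies.

\begin{theorem}
Suppose $\psi_f(\pi)\subseteq J_n(\bar f^*)$. If $i$ and $j$ lie in the same $\sigma$-class, then $\ind(\alpha\bar f^*_i)=\ind(\beta\bar f^*_j)$ for all $\alpha,\beta\in\pi$. If there is only one $\sigma$-class, then $N(f)=0$ or $N(f)=R(f)$.
\end{theorem}

\begin{proof}
Given $\alpha$, choose a cyclic homotopy with $w_H=\psi_f(\alpha)$. Then $H_*\bar f^*_i=\bar f^*_i\alpha$, which is conjugate to $\alpha\bar f^*_i$. By Lemma \ref{index}, $\ind(\alpha\bar f^*_i)=\ind(\bar f^*_i)$. By Theorem \ref{main}(c), each $\beta\bar f^*_j$ is equivalent to an element of $\pi\bar f^*_i$, so it has this index too. With one $\sigma$-class, all $R(f)$ classes therefore have the same index.
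\end{proof}

The hypothesis holds for every $n$-valued map of $T^q$. Indeed, for $a\in\Z^q$ the cyclic homotopy $H(x,t)=f(x+p(ta))$ lifts to $\bar f^*(u+ta)$, so $w_H=\psi_f(a)$. For a linear map and $b\in\Lambda$, the homotopy $H(x,t)=f_{n,A}(x)+p(tb)$ is cyclic and satisfies $H_*\ell_0=\ell_b$. By Lemma \ref{index}, all fixed point classes of $f_{n,A}$ have the same index. Hence $N(f_{n,A})$ is either zero or the number $R(f_{n,A})$ of Proposition \ref{linear}, however many $\sigma$-classes there are.

\end{document}
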